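\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{framed,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.85}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\ta}{\widetilde{\tau}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\parttitle}[1]{\vskip 0.5cm\hrule\vskip 0.4cm\centerline{\bf\Large #1}\vskip 0.2cm}

\begin{document}

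\centerline{\Large\bf Isomonodromy Deformations with Coalescing Eigenvalues:}
\vskip 0.3cm
\centerline{\Large\bf an Elementary Proof of the Cotti--Dubrovin--Guzzetti Theorem}
\vskip 0.5cm

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vskip 0.2cm
\noindent
Let the system $dY/dz=(\Lambda(t)+A(t)/z)Y$ be isomonodromic on an open subset of a polydisc in which eigenvalues of the diagonal matrix $\Lambda(t)$ coalesce. Cotti, Dubrovin and Guzzetti proved that, if the corresponding entries of $A(t)$ vanish at the coalescence locus, then the canonical solutions, their asymptotics and the monodromy data extend to the whole polydisc, and the corresponding entries of the Stokes matrices are zero. We give a short proof of the complete theorem, with the same polydisc and the same sectors. It rests on the fact that along the curves $zt=\mathrm{const}$ the leading matrix of the deformation equations is $\Lambda(0)$. The asymptotics then spreads from $t=0$ to the polydisc by two estimates for a scalar linear equation and the Phragm\'en--Lindel\"of principle.
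\vskip 0.3cm
\hrule

\section{Introduction}

This paper concerns the $n\times n$ system
\begin{equation}\label{sys}
\frac{dY}{dz}=\Bigl(\Lambda(t)+\frac{A(t)}{z}\Bigr)Y,\qquad
\Lambda(t)=\diag\bigl(u_1(t),\dots,u_n(t)\bigr),\qquad u_a(t)=u_a(0)+t_a .
\end{equation}
The variable $z$ belongs to the universal covering $\RR$ of $\C\setminus\{0\}$, and $t$ to the closed polydisc
$$
\U:=\{t\in\C^n~|~|t|\le\epsilon_0\},\qquad |t|:=\max_a|t_a| .
$$
The matrix $A(t)$, called $\widehat A_1(t)$ in \cite{CDG}, is holomorphic on $\U$, that is, in a neighbourhood of $\U$. The distinct eigenvalues of $\Lambda(0)$ are $\lambda_1,\dots,\lambda_s$, with $s<n$. Thus $t=0$ lies on the {\it coalescence locus} $\Delta\subset\U$, where $u_a(t)=u_b(t)$ for some $a\ne b$. We fix a direction $\ta\in\mathbb R$ and assume that
\begin{equation}\label{eps}
2\epsilon_0<\bigl|\re\bigl(e^{i\ta}(\lambda_j-\lambda_k)\bigr)\bigr|,\qquad 1\le j\ne k\le s .
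\end{equation}
The right-hand side equals $\min_{\rho\in\mathbb R}|\lambda_k-\lambda_j+i\rho e^{-i\ta}|$, so (\ref{eps}) is exactly the bound on $\epsilon_0$ required in \cite{CDG}. It implies that $u_a$ and $u_b$ coalesce in $\U$ only if $u_a(0)=u_b(0)$.

Let $\V\subset\U$ be a non-empty connected open set whose closure lies in a {\it $\ta$-cell}. This means that $\re(e^{i\ta}(u_a-u_b))\neq0$ on $\overline\V$ for all $a\neq b$. On $\V$ the eigenvalues are distinct, and the classical theory \cite{BJL1,Sib1,Sib2} provides the following objects. There is a unique formal solution
\begin{equation}\label{formal}
Y_F(z,t)=F(z,t)\,z^{B}e^{z\Lambda(t)},\qquad F(z,t)=I+\sum_{l\ge1}F_l(t)z^{-l},\qquad B:=\diag A(t),
\end{equation}
with coefficients holomorphic on $\V$. There are fundamental solutions $Y_r(z,t)$, $r=1,2,3$, holomorphic on $\RR\times\V$, such that $Y_r\sim Y_F$ for $z\to\infty$, locally uniformly in $t$, in a sector containing the closed half-plane
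$$
\overline\Pi_r:=\{z\in\RR~|~\ta+(r-2)\pi\le\arg z\le\ta+(r-1)\pi\}.
$$
At $z=0$, for each $t$, there is a fundamental solution in {\it Levelt form}
\begin{equation}\label{levelt}
Y^{(0)}(z,t)=\Phi(z,t)\,z^{D^{(0)}}z^{L^{(0)}},\qquad L^{(0)}=S^{(0)}+R^{(0)} .
\end{equation}
Here $\Phi$ is entire in $z$ and invertible, and $J^{(0)}=\Phi(0,t)^{-1}A(t)\Phi(0,t)$ is a Jordan form. It is split as $J^{(0)}=D^{(0)}+S^{(0)}$, with $D^{(0)}$ an integer diagonal matrix and the eigenvalues of $S^{(0)}$ having real part in $[0,1)$. The nilpotent matrix $R^{(0)}$ accounts for the resonances of $A$. The {\it Stokes matrices} and the {\it central connection matrix} are defined by
\begin{equation}\label{conn}
Y_2=Y_1\St_1,\qquad Y_3=Y_2\St_2,\qquad Y_1=Y^{(0)}C^{(0)} .
\end{equation}

\begin{definition}\label{iso}
The system (\ref{sys}) is {\bf isomonodromic in $\V$} if, for some choice of $Y^{(0)}$, the data $\St_1$, $\St_2$, $B$, $C^{(0)}$, $J^{(0)}$, $R^{(0)}$ are the same for all $t\in\V$.
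\end{definition}

It remains to describe the sectors in the theorem. Let $\Theta$ be the set of directions $\theta$ such that $\re(e^{i\theta}(u_a(t)-u_b(t)))\ne0$ for all $t\in\U$ and all $a,b$ with $u_a(0)\ne u_b(0)$. In other words, no Stokes ray of such a pair ever has direction $\theta$. Since $t_a-t_b$ fills the disc of radius $2\epsilon_0$,
\begin{equation}\label{Theta}
\Theta=\bigl\{\theta\in\mathbb R~\bigm|~|\re(e^{i\theta}(\lambda_j-\lambda_k))|>2\epsilon_0\ \hbox{ for all } j\ne k\bigr\}.
\end{equation}
This set is open and $\pi$-periodic, and (\ref{eps}) says that it contains $\ta$. Let $(\tau_-,\tau_+)$ be the connected component of $\ta$ in $\Theta$, and put
\begin{equation}\label{sector}
\Sh_r:=\{z\in\RR~|~\tau_-+(r-2)\pi<\arg z<\tau_++(r-1)\pi\}\ \supset\ \overline\Pi_r .
\end{equation}
These are the sectors $\Sh_r$ of \cite{CDG}: one widens $\overline\Pi_r$ up to the first Stokes rays of pairs with $u_a(0)\neq u_b(0)$, and intersects over $t\in\U$. If $s=1$, then $\Theta=\mathbb R$ and $\Sh_r=\RR$.

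\subsection{Main Results}
We give a new proof of the following two statements, which are Theorem 1.1 and Corollary 1.1 of \cite{CDG}.

\begin{shaded}
\begin{teo}[Cotti, Dubrovin, Guzzetti]\label{main}
Let $A(t)$ be holomorphic on $\U$, let (\ref{eps}) hold, and let (\ref{sys}) be isomonodromic in $\V$. Suppose that
\begin{equation}\label{vanish}
A_{ab}(t)=\mathcal O\bigl(u_a(t)-u_b(t)\bigr)\ \hbox{ in }\U,\qquad\hbox{whenever } a\ne b \hbox{ and } u_a(0)=u_b(0).
\end{equation}
Then:
\begin{itemize}
\item[i)] All the coefficients $F_l(t)$ extend holomorphically to $\U$.
\item[ii)] $Y_1,Y_2,Y_3$ and $Y^{(0)}$ extend to single-valued holomorphic fundamental solutions on $\RR\times\U$. For $r=1,2,3$,
$$
Y_r(z,t)\sim Y_F(z,t),\qquad z\to\infty\ \hbox{ in }\ \Sh_r ,
$$
uniformly in $t\in\U$, the points of $\Delta$ included.
\item[iii)] The relations (\ref{levelt}) and (\ref{conn}) and the equality $B=\diag A(t)$ hold on the whole of $\U$, with the same constant data $\St_1$, $\St_2$, $B$, $C^{(0)}$, $J^{(0)}$, $R^{(0)}$. In particular, these are the monodromy data of the system
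\begin{equation}\label{sys0}
\frac{dY}{dz}=\Bigl(\Lambda(0)+\frac{A(0)}{z}\Bigr)Y
\end{equation}
with respect to its solutions $Y_r(z,0)$ and $Y^{(0)}(z,0)$.
\item[iv)] If $a\neq b$ and $u_a(0)=u_b(0)$, then
$(\St_1)_{ab}=(\St_1)_{ba}=(\St_2)_{ab}=(\St_2)_{ba}=0$.
\end{itemize}
\end{teo}
\end{shaded}

\begin{shaded}
\begin{corol}\label{cor}
Suppose in addition that no two diagonal entries of $A(0)$ differ by a non-zero integer. Then $Y_F(z,0)$ is the only formal solution of (\ref{sys0}) of the form (\ref{formal}), and $Y_r(z,0)$ is the only solution asymptotic to it in $\Sh_r$. Moreover, every Levelt solution of (\ref{sys0}) is the value at $t=0$ of a Levelt solution of (\ref{sys}), holomorphic on $\RR\times\U$, with constant exponents and constant central connection matrix. Hence all the monodromy data can be computed from (\ref{sys0}) alone.
\end{corol}
\end{shaded}

The difficult part of the theorem is the asymptotics in ii). When $u_a(0)=u_b(0)$, the Stokes rays of the pair $(a,b)$ take every direction as $t$ varies. So there is no path in the $z$-plane along which $e^{z(u_a-u_b)}$ is controlled for all $t$. We use instead a path in the $(z,t)$-space. Along the curve
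\begin{equation}\label{curve}
x\longmapsto (e^{x}z,\;e^{-x}t),\qquad x\ge0,
\end{equation}
the products $zt_a$ are constant, so the troublesome exponentials are constant too. The curve stays in the polydisc and tends to $(\infty,0)$, where the asymptotics is classical. This gives the theorem by a direct estimate (Proposition \ref{ray}).

\vskip 0.2cm
The earlier proofs known to us are the following. The original one \cite[Sections 9--14]{CDG} divides $\U$ into cells and follows the canonical solutions across the walls. It shows that the Stokes factors met along loops around $\Delta$ are trivial, removes the corresponding Stokes rays one at a time, and reaches $\Delta$ by the maximum principle. The shorter account in \cite{Guz1} takes this analysis for granted.

A second approach applies the Laplace transform, with parameters, to a Fuchsian Pfaffian system whose poles merge. Galkin, Golyshev and Iritani \cite[Proposition 2.5.1]{GGI} had obtained in this way the holomorphic dependence of the formal and canonical solutions for semisimple Frobenius manifolds, where $A$ is skew-symmetric. Guzzetti \cite{Guz2} proved the complete theorem by this method, through a study of selected and singular solutions of the Fuchsian system and of their connection coefficients, for all resonances. Sabbah \cite{Sab2} gave a short proof of statement iv), using the Laplace transform of regular holonomic $\mathcal D$-modules, middle extensions and vanishing cycles. In \cite{Sab1} he obtained closely related extension results from the theorem of Kedlaya and Mochizuki. The functions $zt_a$, constant along (\ref{curve}), are coordinates on the blow-up of the point $(1/z,t)=(0,0)$, and blow-ups are a main tool of that paper.

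The proof below needs no wall crossing, no Stokes factors, no Fuchsian system with merging poles and no $\mathcal D$-modules. It makes no case distinctions on the eigenvalues or the diagonal of $A$. Part I is known material, proved here for completeness. Lemma \ref{pfaff} is the argument of Jimbo, Miwa and Ueno \cite{JMU}, as adapted in \cite[Sections 18--19]{CDG}. Lemma \ref{form} and its proof are those of \cite[Proposition 19.3]{CDG}. Section \ref{fixed} is the classical theory of one equation without parameters (see \cite{BJL1,BJL2}, and \cite{BTL} for repeated eigenvalues). In Part II, integrating some entries from infinity and the others from a finite point is Levinson's device \cite{Lev}, and the passage from rays to sectors is standard. Our contribution is Proposition \ref{ray}, which we have not found in the literature. The converse statement \cite[Theorem 1.2]{CDG} and the non-isomonodromic results of \cite{CDG} are not treated here.

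\subsection{Plan of the Paper}
\begin{itemize}
\item Part I continues the formal and actual solutions to $\U$, with no claim on asymptotics, and constructs canonical solutions at the single point $t=0$.
\item Part II shows that asymptotics at $t=0$ implies asymptotics on $\U$. It then proves Theorem \ref{main} and Corollary \ref{cor}.
\end{itemize}

\parttitle{PART I: Formal and Actual Solutions}

{\bf Notational Remarks:} {\small The hypotheses of Theorem \ref{main} are in force throughout. We write $\partial_k=\partial/\partial t_k$, $E_k=\partial_k\Lambda$, $F_0=I$, and $|X|=\max_{a,b}|X_{ab}|$. With a solution $Y$ of (\ref{sys}) we associate
\begin{equation}\label{rem}
\G:=Ye^{-z\Lambda(t)}z^{-B},\qquad X_N:=z^N\Bigl(\G-\sum_{l=0}^NF_lz^{-l}\Bigr).
\end{equation}
The relation $Y\sim Y_F$ on a ray or a closed sector means that every $X_N$ is bounded there for $|z|\ge1$. It is uniform in $t$ if the bounds do not depend on $t$. Since $X_{N-1}=(X_N+F_N)/z$, it suffices to consider large $N$. On an open sector, the relation is required on every closed subsector. By Cauchy's estimates, an expansion which is locally uniform on an open set of values of $t$ can be differentiated in $t$ term by term.}

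\section{Continuation of the Solutions to the Polydisc}

Substitution of (\ref{formal}) into (\ref{sys}) gives, on $\V$,
\begin{equation}\label{rec1}
[\Lambda,F_{l+1}]=F_lB-(A+l)F_l,\qquad l\ge0 .
\end{equation}
In particular $(F_1)_{ab}=A_{ab}/(u_b-u_a)$ for $a\ne b$. These quotients are holomorphic on $\U$. Indeed, if $u_a(0)\neq u_b(0)$, the denominator has no zeros in $\U$, by (\ref{eps}). If $u_a(0)=u_b(0)$, the numerator vanishes on the hyperplane $t_a=t_b$, by (\ref{vanish}). The matrices
$$
V_k(t):=[F_1(t),E_k],\qquad 1\le k\le n,
$$
involve only off-diagonal entries of $F_1$. So $A$ and the $V_k$ are holomorphic on an open polydisc $\U'\supset\U$.

\begin{shaded}
\begin{lemma}\label{pfaff}
$Y_1,Y_2,Y_3,Y^{(0)}$ extend to holomorphic invertible solutions on $\RR\times\U'$ of the Pfaffian system
\begin{equation}\label{pf}
\partial_zY=\Bigl(\Lambda+\frac Az\Bigr)Y,\qquad \partial_kY=(zE_k+V_k)Y,\quad 1\le k\le n .
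\end{equation}
The factor $\Phi$ extends to a holomorphic invertible matrix on $\C\times\U'$. The relations (\ref{levelt}), (\ref{conn}), $B=\diag A(t)$ and $J^{(0)}=\Phi(0,t)^{-1}A(t)\Phi(0,t)$ hold on $\U'$, with the same constant matrices.
\end{lemma}
\end{shaded}

\noindent{\it Proof:} First let $t\in\V$. The matrix $\Phi=Y_1(C^{(0)})^{-1}z^{-L^{(0)}}z^{-D^{(0)}}$ is holomorphic in $(z,t)$ for $z\neq0$ and entire in $z$. By Cauchy's formula it is holomorphic on $\C\times\V$. Since the monodromy data are constant, $\Omega_k:=\partial_kY\cdot Y^{-1}$ is the same for the four solutions. Computed from $Y^{(0)}$, it equals $\partial_k\Phi\cdot\Phi^{-1}$, which is entire in $z$. Computed from $Y_r$, it equals
$$
\partial_k\G_r\cdot\G_r^{-1}+z\,\G_rE_k\G_r^{-1}=zE_k+V_k+\mathcal O(1/z),\qquad z\to\infty\hbox{ in }\overline\Pi_r .
$$
As $\overline\Pi_1\cup\overline\Pi_2$ covers a full turn, Liouville's theorem gives $\Omega_k=zE_k+V_k$.

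The linear system $\partial_kP=(zE_k+V_k)P$, with parameter $z\in\C$, has the invertible solution $\Phi$ on $\V$. So its integrability conditions hold on $\V$, and therefore on $\U'$. Fix $t^0\in\V$. The solution with $P(z,t^0)=I$ is holomorphic and invertible on $\C\times\U'$. The required extensions are $P(z,t)Y(z,t^0)$ and $P(z,t)\Phi(z,t^0)$. All the stated relations pass from $\V$ to $\U'$ by the identity theorem. $\Box$

\vskip 0.2cm
In terms of $\G$, the system (\ref{pf}) reads
\begin{equation}\label{pfG}
z\partial_z\G=z[\Lambda,\G]+A\G-\G B,\qquad \partial_k\G=z[E_k,\G]+V_k\G .
\end{equation}

\begin{shaded}
\begin{lemma}\label{form}
The $F_l$ extend holomorphically to $\U'$, where they satisfy (\ref{rec1}) and
\begin{equation}\label{rec2}
[E_k,F_{l+1}]=\partial_kF_l-V_kF_l,\qquad l\ge0,\quad 1\le k\le n .
\end{equation}
\end{lemma}
\end{shaded}

\noindent{\it Proof:} On $\V$, (\ref{rec2}) follows by inserting the expansion of $\G_1$ into (\ref{pfG}). The entry $(a,b)$ of (\ref{rec2}) with $k=a\ne b$, and the diagonal of (\ref{rec1}) with $l+1$ in place of $l$, give
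$$
(F_{l+1})_{ab}=(\partial_aF_l-V_aF_l)_{ab},\qquad (F_{l+1})_{aa}=-\frac1{l+1}\sum_{b\ne a}A_{ab}(F_{l+1})_{ba}.
$$
By induction from $F_0=I$, every $F_l$ extends to $\U'$. The two recursions persist by the identity theorem. $\Box$

\section{Stokes Phenomenon at Fixed $t$}\label{fixed}

\begin{shaded}
\begin{lemma}\label{uniq}
Fix $t\in\U$. Let $Y$ and $YK$, with $K$ a constant matrix, be solutions of (\ref{sys}) which are both asymptotic to $Y_F(z,t)$ on the ray $\arg z=\theta$. Then
$$
K_{ab}=\delta_{ab}\qquad\hbox{whenever}\quad \re\bigl(e^{i\theta}(u_a(t)-u_b(t))\bigr)\ge0 .
$$
If both are asymptotic to $Y_F(z,t)$ on $\overline\Pi_r$, then $K=I$.
\end{lemma}
\end{shaded}

\noindent{\it Proof:} Let $\G$ and $\widetilde\G$ correspond to $Y$ and $YK$. On the ray, $\G^{-1}\widetilde\G-I=\mathcal O(z^{-N})$ for every $N$. The entry $(a,b)$ of this matrix is $(K_{ab}-\delta_{ab})\,z^{B_{aa}-B_{bb}}e^{z(u_a-u_b)}$, which proves the first claim. The boundary rays of $\overline\Pi_r$ are opposite, so each pair $(a,b)$ satisfies the inequality on one of them. $\Box$

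\begin{shaded}
\begin{lemma}\label{exist}
For $r=1,2,3$, the system (\ref{sys0}) has a fundamental solution $\mathring Y_r(z)$ such that $\mathring Y_r(z)\sim Y_F(z,0)$ in $\Sh_r$.
\end{lemma}
\end{shaded}

\noindent{\it Proof:} In this proof everything is evaluated at $t=0$. Fix a column index $b$, and let $f_l$ be the $b$-th column of $F_l$. By (\ref{rec1}), the series $\varphi(\xi)=\sum_{l\ge0}f_l\,\xi^l/l!$ is a formal solution of
\begin{equation}\label{borel}
(\xi+\Lambda-u_b)\,\varphi'+(A-B_{bb})\,\varphi=0 .
\end{equation}
The matrix $(\xi+\Lambda-u_b)^{-1}$ has a simple pole at $\xi=0$. At a simple pole of a linear system, every formal power series solution converges \cite[Ch.~4, Theorem 3.1]{CL}. So $\varphi$ is holomorphic at $0$.

Let $\tau$ range over the interval $(\tau_-,\tau_+)+(r-1)\pi\subset\Theta$. By (\ref{Theta}), the rays $\arg\xi=\pi/2-\tau$ avoid the other singular points $u_b-u_a\neq0$ of (\ref{borel}). Hence $\varphi$ continues to the sector they sweep. It grows at most polynomially on closed subsectors, because $|\varphi'|=\mathcal O(|\varphi|/|\xi|)$ at infinity. Put
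$$
g(z):=z\int_0^{\infty e^{i(\pi/2-\tau)}}e^{-z\xi}\varphi(\xi)\,d\xi,\qquad \tau-\pi<\arg z<\tau .
$$
By Cauchy's theorem these integrals agree on overlaps, and they define $g$ on the union of the half-planes, which is $\Sh_r$. Watson's lemma gives $g\sim\sum_lf_lz^{-l}$. Integration by parts gives $g-f_0=\int e^{-z\xi}\varphi'\,d\xi$. Using (\ref{borel}) and $(\Lambda-u_b)f_0=0$, we get
$$
g'=-\int e^{-z\xi}\,\xi\varphi'\,d\xi=(\Lambda-u_b)g+\frac{A-B_{bb}}{z}\,g .
$$
So $g\,z^{B_{bb}}e^{zu_b}$ solves (\ref{sys0}), and we take it as the $b$-th column of $\mathring Y_r$. The columns are independent because $F_0=I$. $\Box$

\parttitle{PART II: From $t=0$ to the Whole Polydisc}

\section{Propagation of the Asymptotics on a Ray}

We use two elementary estimates for a scalar equation.

\begin{lemma}\label{scalar}
Let $v'=p\,v+q$ on a real interval, where $p,q$ are continuous and $|q|\le Q$. Let $N>0$.
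\begin{itemize}
\item[a)] If on $[0,\infty)$ the function $v$ is bounded and $\re p\ge N$, then $|v(0)|\le Q/N$.
\item[b)] If $\re p\le-N$ on $[x_0,0]$, then $|v(0)|\le|v(x_0)|+Q/N$.
\end{itemize}
\end{lemma}

\noindent{\it Proof:} Put $w(x)=\exp(-\int_0^xp)$. Then $v(0)=w(x)v(x)-\int_0^xwq$, and $|w(x)|\le e^{-N|x|}$ in both cases. Let $x\to\infty$ in a), and take $x=x_0$ in b). $\Box$

\vskip 0.2cm
The next proposition is the core of the proof.

\begin{shaded}
\begin{prop}\label{ray}
Let $Y$ be a holomorphic solution of (\ref{pf}) on $\RR\times\U$, and let $\theta\in\Theta$. If $Y(z,0)\sim Y_F(z,0)$ on the ray $\arg z=\theta$, then $Y(z,t)\sim Y_F(z,t)$ on that ray, uniformly in $t\in\U$.
\end{prop}
\end{shaded}

\noindent{\it Proof:} Let $X=X_N$ be the remainder (\ref{rem}). We must bound it for all large $N$.

\vskip 0.2cm
{\bf Step 1: Equations for $X$.} Insert $\G=\sum_{l\le N}F_lz^{-l}+z^{-N}X$ into (\ref{pfG}). By (\ref{rec1}) and (\ref{rec2}), the sum leaves only one term in each equation:
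\begin{align}
z\partial_zX&=NX+z[\Lambda(t),X]+H_1,\qquad H_1:=AX-XB-[\Lambda(t),F_{N+1}],\label{Xz}\\
\partial_kX&=z[E_k,X]+V_kX-[E_k,F_{N+1}].\label{Xt}
\end{align}
Put $\E:=\sum_kt_k\partial_k$ and $T:=\sum_kt_kE_k=\Lambda(t)-\Lambda(0)$. Then (\ref{Xt}) gives
$$
\E X=z[T,X]+H_2,\qquad H_2:=\sum_kt_kV_kX-[T,F_{N+1}].
$$
Subtracting this from (\ref{Xz}) removes $t$ from the leading term:
\begin{equation}\label{Xe}
(z\partial_z-\E)X=NX+z[\Lambda(0),X]+H_1-H_2 .
\end{equation}
Since $\U$ is compact, there are constants $c>0$ and $c_N$ such that
\begin{equation}\label{H}
|H_1|+|H_2|\le c\,|X|+c_N\quad\hbox{ on }\RR\times\U .
\end{equation}
The constant $c$ depends only on $A$, $B$, the $V_k$ and $\U$, and {\it not on $N$}. From now on, fix $N\ge2c$.

\vskip 0.2cm
{\bf Step 2: A region where $X$ is bounded.} As $\theta\in\Theta$ and $\U$ is compact and connected, there is $\kappa>0$ such that
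\begin{equation}\label{kappa}
\re\bigl(e^{i\theta}(u_a(0)-u_b(0))\bigr)<0\quad\Longrightarrow\quad \re\bigl(e^{i\theta}(u_a(t)-u_b(t))\bigr)\le-\kappa\ \hbox{ for all }t\in\U .
\end{equation}
Put $\rho:=2N/\kappa$. For $M>0$, define
$$
\mathcal D_M:=\bigl\{(z,t)~\bigm|~\arg z=\theta,\ \ |z|\ge\rho,\ \ t\in\U,\ \ |z|\,|t|\le M\bigr\},\qquad m:=\sup_{\mathcal D_M}|X| .
$$
We claim that $m<\infty$. For $(z,t)\in\mathcal D_M$ and $0\le\sigma\le1$, equation (\ref{Xt}) gives
$$
\Bigl|\frac{d}{d\sigma}X(z,\sigma t)\Bigr|\le(2M+c')\,|X(z,\sigma t)|+c',
$$
with $c'$ independent of $z$, $t$, $\sigma$. By hypothesis, $X(z,0)$ is bounded on the ray for $|z|\geq\rho$. Gronwall's inequality proves the claim.

\vskip 0.2cm
{\bf Step 3: The bound does not depend on $M$.} Put
$$
Q:=cm+c_N,\qquad m_0:=\max_{t\in\U}|X(\rho e^{i\theta},t)| .
$$
Take $(z,t)\in\mathcal D_M$ and an entry $(a,b)$. There are two cases.

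\vskip 0.1cm
$\bullet$ {\it Suppose $\re(e^{i\theta}(u_a(0)-u_b(0)))\ge0$.} This includes all coalescing pairs and the diagonal. The curve $(e^xz,e^{-x}t)$, $x\ge0$, lies in $\mathcal D_M$ and is an integral curve of $z\partial_z-\E$. So $v(x):=X_{ab}(e^xz,e^{-x}t)$ is bounded. By (\ref{Xe}) and (\ref{H}), it satisfies $v'=pv+q$ with $|q|\le Q$ and
$$
p=N+e^xz\,\bigl(u_a(0)-u_b(0)\bigr),\qquad \re p\ge N .
$$
Lemma \ref{scalar} a) gives $|X_{ab}(z,t)|\le Q/N$.

\vskip 0.1cm
$\bullet$ {\it Suppose $\re(e^{i\theta}(u_a(0)-u_b(0)))<0$.} The segment $(e^xz,t)$, $\ln(\rho/|z|)\le x\le0$, lies in $\mathcal D_M$. By (\ref{Xz}), (\ref{H}) and (\ref{kappa}), the function $v(x):=X_{ab}(e^xz,t)$ satisfies $v'=pv+q$ with $|q|\le Q$ and
$$
p=N+e^xz\,\bigl(u_a(t)-u_b(t)\bigr),\qquad \re p\le N-\kappa\rho=-N .
$$
Lemma \ref{scalar} b) gives $|X_{ab}(z,t)|\le m_0+Q/N$.

\vskip 0.1cm
Taking the supremum over all entries and all points of $\mathcal D_M$, we obtain
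$$
m\le m_0+\frac{cm+c_N}{N}\le m_0+\frac m2+\frac{c_N}{N}.
$$
Since $m$ is finite, $m\le2m_0+2c_N/N$. The right-hand side does not depend on $M$. Letting $M\to\infty$, we get the same bound for all $t\in\U$ and all $z$ on the ray with $|z|\ge\rho$. The remaining part of the ray is covered by compactness. $\Box$

\section{Propagation of the Asymptotics in the Sectors $\Sh_r$}

We use the Phragm\'en--Lindel\"of principle in the following form (see \cite[\S5.61]{Tit}). Let $f$ be holomorphic on
$$
\Sigma=\{\alpha\le\arg z\le\beta,\ |z|\ge1\},\qquad \beta-\alpha<\pi,
$$
and suppose that $f=\mathcal O(e^{k|z|})$ for some $k$. Then $\sup_\Sigma|f|=\sup_{\partial\Sigma}|f|$. To see this, apply the maximum principle to $f(z)\exp(-\varepsilon(ze^{-i(\alpha+\beta)/2})^\gamma)$, with $1<\gamma<\pi/(\beta-\alpha)$, and let $\varepsilon\to0^+$.

\begin{shaded}
\begin{prop}\label{sect}
Let $Y$ be a holomorphic solution of (\ref{pf}) on $\RR\times\U$. If $Y(z,0)\sim Y_F(z,0)$ in $\Sh_r$, then $Y(z,t)\sim Y_F(z,t)$ in $\Sh_r$, uniformly in $t\in\U$.
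\end{prop}
\end{shaded}

\noindent{\it Proof:} The directions of $\Sh_r$ consist of the two open intervals $(\tau_-,\tau_+)+(r-2)\pi$ and $(\tau_-,\tau_+)+(r-1)\pi$, which lie in $\Theta$, and of the gap between them, if any. The gap is shorter than $\pi$. So, for $|z|\geq1$, any closed subsector of $\Sh_r$ is covered by finitely many regions $\Sigma\subset\Sh_r$ as above, with $\alpha,\beta\in\Theta$.

On such a $\Sigma$ the coefficients of (\ref{sys}) are bounded. Gronwall's inequality along rays shows that $Y$, and hence each $X_N$, is $\mathcal O(e^{k|z|})$ for some $k$. On the two boundary rays, $X_N$ is bounded uniformly in $t\in\U$ by Proposition \ref{ray}. On the arc $|z|=1$ it is bounded by compactness. By the Phragm\'en--Lindel\"of principle, the same bound holds on $\Sigma\times\U$. $\Box$

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\noindent{\it Proof of Theorem \ref{main}:} Statement i) is Lemma \ref{form}. Statement iii) and the holomorphic extension in ii) are Lemma \ref{pfaff}.

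To prove the asymptotics in ii), take $\mathring Y_r$ from Lemma \ref{exist}. Both $\mathring Y_r(z)$ and $Y_r(z,0)$ are fundamental solutions of (\ref{sys0}), so $\mathring Y_r(z)=Y_r(z,0)K_r$ for a constant matrix $K_r$. Proposition \ref{sect}, applied to the solution $Y_rK_r$ of (\ref{pf}), gives
$$
Y_r(z,t)K_r\sim Y_F(z,t)\quad\hbox{ in }\Sh_r,\ \hbox{ uniformly in }t\in\U .
$$
At a point $t\in\V$, both $Y_r$ and $Y_rK_r$ are therefore asymptotic to $Y_F$ on $\overline\Pi_r$. Lemma \ref{uniq} gives $K_r=I$, which proves ii).

For iv), let $r=1$ or $2$. The ray $\arg z=\ta+(r-1)\pi$ lies in $\Sh_r\cap\Sh_{r+1}$. On it, both $Y_r(z,0)$ and $Y_{r+1}(z,0)=Y_r(z,0)\St_r$ are asymptotic to $Y_F(z,0)$. Lemma \ref{uniq} at $t=0$ gives $(\St_r)_{ab}=\delta_{ab}$ whenever $u_a(0)=u_b(0)$. $\Box$

\vskip 0.3cm
\noindent{\it Proof of Corollary \ref{cor}:} Let $\mathring F(z)z^Be^{z\Lambda(0)}$ be a formal solution of (\ref{sys0}) of the form (\ref{formal}). The series $W:=F(z,0)^{-1}\mathring F(z)-I$ has no constant term, and it satisfies $W'=[\Lambda(0)+B/z,\,W]$. Suppose that an entry $W_{ab}$ is non-zero, with leading power $z^{-l}$, $l\ge1$. Comparing the coefficients of $z^{-l}$ gives $u_a(0)=u_b(0)$. Comparing those of $z^{-l-1}$ then gives $B_{bb}-B_{aa}=l$, which is excluded. So $\mathring F(z)=F(z,0)$. The uniqueness of $Y_r(z,0)$ follows from Lemma \ref{uniq}.

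Finally, let $\mathring Y^{(0)}(z)$ be a Levelt solution of (\ref{sys0}), and write $\mathring Y^{(0)}(z)=Y^{(0)}(z,0)K$. Then
$$
Y^{(0)}(z,t)K=\Phi(z,t)\Phi(z,0)^{-1}\,\mathring Y^{(0)}(z).
$$
The factor $\Phi(z,t)\Phi(z,0)^{-1}$ is holomorphic and invertible on $\C\times\U$, and its value at $z=0$ conjugates $A(0)$ into $A(t)$. So $Y^{(0)}(z,t)K$ is a Levelt solution of (\ref{sys}) with the exponents of $\mathring Y^{(0)}$. Its central connection matrix is the constant $K^{-1}C^{(0)}$. $\Box$

\end{document}
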